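\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rev}{\textnormal{rev}}
\DeclareMathOperator{\Vep}{Vec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\title{A short proof of the classification of $\mathfrak{sl}_3$ relations in the Witt group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=0.6\baselineskip
\setlength{\parindent}{0cm}

\maketitle

\begin{abstract}
\noindent The modular tensor categories $\cC(\mathfrak{sl}_3,k)$, $k\geq1$, generate a subgroup of the Witt group of nondegenerate braided fusion categories. Schopieray's theorem says that only the five levels with $k+3\mid24$ take part in relations. Its proof rests on Gannon's classification of $\mathfrak{sl}_3$ modular invariants and on the structure theory of the super Witt group. We give a short proof which uses neither. The main observation is that a connected \'etale algebra in $\cC(\mathfrak{sl}_3,k)$ is a sum of invertible objects unless it contains a nonzero multiple of the highest root. We also correct the list of relations among the five levels: the subgroup is the direct sum of $\ZZ/4\ZZ$, $\ZZ/8\ZZ$, and the free abelian group on the remaining levels.
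\end{abstract}

\section{Introduction}

The Witt group $\cW$ of \cite{DMNO} consists of nondegenerate braided fusion categories modulo Drinfeld centers. Each simple Lie algebra $\mathfrak{g}$ and level $k\geq1$ contribute a class $[\cC(\mathfrak{g},k)]$. The relations among these classes were determined for $\mathfrak{sl}_2$ by Davydov, Nikshych, and Ostrik \cite{DNO} and for $\mathfrak{sl}_3$ by Schopieray \cite[Theorem 2]{S16}. Our aim is Theorem \ref{relations}, which reproves the latter classification at all levels. The simplicity theorem \cite[Theorem 1]{S16} is reproved on the way as Theorem \ref{simple}. The statement of the classification needs a correction: the relation $[\cC(\mathfrak{sl}_3,5)]^2=[\Vep]$ listed in \cite{S16} is false, and two relations are missing (see the note after Theorem \ref{relations}). The assertion that no relation involves a level other than $1,3,5,9,21$ is unchanged.

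The argument of \cite{S16} has three substantial ingredients. The first is Gannon's classification of modular invariants \cite{G94}, whose hardest step is to solve the Galois parity rule on the whole Weyl alcove \cite[Section 4]{G96}. The second is the simplicity theorem, proved there with Kostant's multiplicity formula, a dimension estimate, and a computation of all fusion rules at level $6$. The third is the structure theory of the super Witt group \cite{DNO}. Since then the simplicity theorem has been generalized to other $\mathfrak{g}$ \cite{S18}, and there is a second route to \'etale algebras. Following Ocneanu \cite{Oc}, one notes that free modules on weights well below the lowest nontrivial summand of the algebra are simple. This gives level bounds \cite{S17}. Gannon \cite{G23} sharpened the bounds by Galois symmetry and then sieved the levels below them, which for $\mathfrak{sl}_3$ leaves $k=5,9,21,57$.

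We use Ocneanu's idea and Galois symmetry, but none of these classifications or bounds. The step which we have not seen elsewhere is to consider the lowest summand \emph{of the form $(m,m)$}. Only such summands can split the free module on a symmetric power $(r,0)$, and every weight of $\mathfrak{sl}_3$ occurs in some $(r,0)\otimes(0,s)$. It follows in a few lines that every exceptional algebra has such a summand. On the weights $(m,m)$ the parity rule is the easy one for $\mathfrak{sl}_2$. The only level needing separate treatment is $k=57$, where one numerical inequality suffices.

Section \ref{sec:prelims} states the standard facts we use and proves two general lemmas. Section \ref{sec:sl3} produces a simple, completely anisotropic category for each level with $k+3\nmid24$. Section \ref{sec:witt} derives the classification, and Section \ref{sec:future} records two questions.

\section{Preliminaries}\label{sec:prelims}

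\subsection{Modular categories}

We work over $\mathbb{C}$ and follow the terminology of \cite{EGNO}. Our modular categories are pseudo-unitary and carry the spherical structure for which $\dim$ is the Frobenius-Perron dimension. We write $\cO(\cC)$ for the set of simple objects, $\theta_X$ for the twist of $X$, and $X\subset Y$ when $X$ is a direct summand of $Y$. A fusion category is \emph{simple} if its only fusion subcategories are $\Vep$ and itself.

Let $S$ be the unitary $S$-matrix of a modular category. It is symmetric, and $\dim(X)=S_{X,\1}/S_{\1,\1}$. Galois symmetry \cite{CG} says that for each $\sigma\in\textnormal{Gal}(\overline{\QQ}/\QQ)$ there are a permutation $\pi$ of $\cO(\cC)$ and signs $\epsilon_X$ with
\begin{equation}\label{galois}
\sigma(S_{X,Y})=\epsilon_XS_{\pi X,Y}.
\end{equation}

\subsection{\'Etale algebras}

A \emph{connected \'etale algebra} in a modular category $\cC$ is a commutative separable algebra $A$ with $\dim\Hom(\1,A)=1$. If $\1$ is the only one, $\cC$ is \emph{completely anisotropic}. The $A$-modules form a fusion category $\cC_A$, and each is a summand of a free module. The free module functor $F:\cC\to\cC_A$ is a tensor functor, so it preserves dimensions, and by adjunction
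\begin{equation}\label{hom}
\Hom(F(X),F(Y))\cong\Hom(X\otimes Y^\ast,A).
\end{equation}
See \cite[Section 3]{DMNO}. We need three more general facts.
\begin{enumerate}
\item[(E1)] $A$ is self-dual and all of its summands have twist $1$ \cite[Remark 3.4]{DMNO}, \cite[Lemma 2.2.4]{S17}.
\item[(E2)] The largest summand of $A$ lying in a given fusion subcategory is a connected \'etale algebra \cite[Corollary 3.3]{DNO}.
\item[(E3)] The dyslectic (local) modules form a modular category $\cC_A^0$ with twists inherited from $\cC$. If $S^0$ is its unitary $S$-matrix and $B_{M,X}$ is the multiplicity of $X\in\cO(\cC)$ in $M\in\cO(\cC_A^0)$, then $BS=S^0B$ \cite[Section 4]{KiO}. A connected \'etale algebra in $\cC_A^0$ is also one in $\cC$ \cite[Proposition 3.16]{DMNO}.
\end{enumerate}

The first lemma is the parity rule of \cite{G94,RTW,CG}, in the form we will use.

\begin{lemma}\label{positive}
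If $X\subset A$ is simple, then every Galois conjugate of $\dim(X)$ is positive.
\end{lemma}

\begin{proof}
By (E3), the nonnegative integer matrix $Z=B^tB$ commutes with $S$. It therefore commutes with $\sigma(S)$ and with the signed permutation matrix $\sigma(S)S^{-1}$ given by (\ref{galois}). Thus $Z_{X,\1}=\epsilon_X\epsilon_\1Z_{\pi X,\pi\1}$. As $Z_{X,\1}\geq B_{A,X}B_{A,\1}>0$, we get $\epsilon_X=\epsilon_\1$, and so $\sigma(\dim(X))=\dim(\pi X)/\dim(\pi\1)>0$.
\end{proof}

The second is a weak form of the Goursat lemma \cite[Theorem 3.6]{DNO}, which has a direct proof.

\begin{lemma}\label{product}
Let $\cB_1,\ldots,\cB_r$ be modular categories which are simple, completely anisotropic, and not pointed. If $\cB_1\boxtimes\cdots\boxtimes\cB_r$ is not completely anisotropic, then for some $i\neq j$ there is a bijection $\cO(\cB_i)\to\cO(\cB_j)$ which preserves dimensions and inverts twists.
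\end{lemma}

\begin{proof}
After discarding factors we may assume that every proper subproduct is completely anisotropic. Necessarily $r\geq2$. Let $A\neq\1$ be a connected \'etale algebra in the product. By (E2) it has no nontrivial summand in a proper subproduct, so by (\ref{hom}) the functor $F$ is fully faithful on each proper subproduct.

Choose a nontrivial simple summand $Y_1\boxtimes\cdots\boxtimes Y_r\subset A$ and put $Y=Y_2\boxtimes\cdots\boxtimes Y_r$. The modules $F(Y)$ and $F(Y_1^\ast)$ are simple, hence isomorphic by (\ref{hom}). Therefore
\[F(Y_2\otimes Y_2^\ast)\subset F(Y\otimes Y^\ast)\cong F(Y_1^\ast\otimes Y_1).\]
We have $Y_2\neq\1$, so $Y_2$ is not invertible, $\cB_2$ being simple and not pointed. Hence the simple fusion subcategories $F(\cB_1)$ and $F(\cB_2)$ meet nontrivially, and so coincide. The rule $F(X')\cong F(X^\ast)$ now defines a dimension-preserving bijection $X\mapsto X'$ from $\cO(\cB_1)$ to $\cO(\cB_2)$. By (\ref{hom}) we have $X\boxtimes X'\subset A$, so $\theta_X\theta_{X'}=1$ by (E1).
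\end{proof}

\subsection{The Witt group}

The product in $\cW$ is induced by $\boxtimes$, and $[\cC]^{-1}=[\cC^\rev]$. The following facts are from \cite[Section 5]{DMNO}.
\begin{enumerate}
\item[(W1)] $[\cC_A^0]=[\cC]$, and each class has exactly one completely anisotropic representative up to braided equivalence.
\item[(W2)] The multiplicative central charge
\[\xi(\cC)=\dim(\cC)^{-1/2}\sum_{X\in\cO(\cC)}\theta_X\dim(X)^2\]
is a homomorphism from the group of pseudo-unitary classes to the roots of unity.
\item[(W3)] The classes of pointed categories form the classical Witt group of metric groups. It is the direct sum, over primes $p$, of the subgroups coming from metric $p$-groups.
\end{enumerate}

\section{The categories $\cC(\mathfrak{sl}_3,k)$}\label{sec:sl3}

\subsection{Numerical data and fusion rules}

The material here can be found in \cite[Section 3.3]{BaKi} and \cite[Chapters 14--16]{DMS}. Put
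\[\cC_k=\cC(\mathfrak{sl}_3,k),\qquad n=k+3,\qquad\zeta=e^{2\pi i/n},\qquad[j]=\frac{\sin(j\pi/n)}{\sin(\pi/n)}.\]
The simple objects of $\cC_k$ are the weights $\lambda=(a,b)\in\ZZ_{\geq0}^2$ with $|\lambda|:=a+b\leq k$. We have $(a,b)^\ast=(b,a)$ and $\xi(\cC_k)=\zeta^{-3}$, and
\begin{equation}\label{data}
\begin{split}
\dim(a,b)&=\frac{[a+1][b+1][a+b+2]}{[2]},\\
\theta_{(a,b)}&=\exp\left(2\pi i\,\frac{a^2+ab+b^2+3a+3b}{3n}\right).
\end{split}
\end{equation}
The weight $(a,b)$ lies in the root lattice when $a\equiv b\pmod3$. Write $V_r=(r,0)$ for $0\leq r\leq k$, and $J=V_k$. The invertible objects $\1,J,J^2$ are called \emph{corners}. We use the following fusion rules.
\begin{enumerate}
\item[(F1)] Multiplicities in $\lambda\otimes\mu$ are at most the classical ones, with equality if $|\lambda|+|\mu|\leq k$. Classically,
\[V_r\otimes V_s=\bigoplus_{j=0}^{\min(r,s)}(r+s-2j,j),\qquad V_r\otimes V_s^\ast=\bigoplus_{j=0}^{\min(r,s)}(r-j,s-j).\]
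\item[(F2)] $V_1\otimes(a,b)$ is the sum of those among $(a+1,b)$, $(a-1,b+1)$, $(a,b-1)$ which lie in $\cO(\cC_k)$. In particular it is simple only if $(a,b)$ is a corner.
\item[(F3)] $J\otimes(a,b)=(k-a-b,a)$.
\end{enumerate}

\subsection{\'Etale algebras when $k+3\nmid24$}

Let $A\in\cC_k$ be a connected \'etale algebra. Let $m$ be the least positive integer with $(m,m)\subset A$, and put $m=\infty$ if there is none.

\begin{lemma}\label{wall}
Let $r,s<m$ and let $g$ be a corner. If $A$ has a simple summand in common with $g\otimes V_r\otimes V_s$ or with $g\otimes V_r\otimes V_s^\ast$, then $r=s$ or $r+s=k$.
\end{lemma}

\begin{proof}
By (F1), $V_r\otimes V_r^\ast$ is a sum of distinct weights $(j,j)$ with $j<m$, so $F(V_r)$ is simple by (\ref{hom}). Likewise $F(g\otimes V_r)$, $F(V_s)$, and $F(V_s^\ast)$ are simple. By hypothesis and (\ref{hom}), the first of these three is isomorphic to one of the other two, so $\dim(V_r)=\dim(V_s)$. The claim follows because $\dim(V_r)$ is a fixed nonzero multiple of $\cos(\pi/n)-\cos((2r+3)\pi/n)$.
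\end{proof}

\begin{cor}\label{diagonal}
If $m=\infty$, then $A$ is a sum of corners.
\end{cor}

\begin{proof}
Let $(a,b)\subset A$ be nontrivial, so that $a\neq b$. Since $(a,b)\subset V_a\otimes V_b^\ast$, Lemma \ref{wall} gives $a+b=k$. Then $(a,b)=J\otimes V_b\otimes V_0$, and a second application gives $b=0$ or $b=k$.
\end{proof}

It remains to exclude finite $m$. The next lemma adapts Gannon's solution of the parity rule for $\mathfrak{sl}_2$ \cite[Section 3]{G99}.

\begin{lemma}\label{parity}
Suppose $m<\infty$ and $n\nmid24$. Then either $n=2m+4$ and $m\geq6$, or $n=60$ and $m\in\{10,18\}$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the orders of $\zeta^m$ and $\zeta^{m+2}$. Both are at least $2$, since $0<2m\leq n-3$. By (E1) we have $\zeta^{m(m+2)}=\theta_{(m,m)}=1$. Hence
\begin{equation}\label{div}
u\mid m+2,\qquad v\mid m,\qquad\gcd(u,v)\leq2.
\end{equation}
So $\QQ(\zeta^m)\cap\QQ(\zeta^{m+2})=\QQ$, and these two roots of unity can be Galois conjugated independently. By (\ref{data}),
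\[\dim(m,m)=\frac12\left(\frac{[m+1]}{\sin(2\pi/n)}\right)^2\left(\textnormal{Re}\,\zeta^m-\textnormal{Re}\,\zeta^{m+2}\right),\]
where the squared number is totally real. Lemma \ref{positive} therefore shows that
\begin{equation}\label{re}
\textnormal{Re}\,z>\cos(2\pi/v)\quad\text{for every primitive $u$-th root of unity $z$.}
\end{equation}
If $v=2$, then $n=2m+4$ and $m$ is even. Since $n\neq8,12$, we get $m\geq6$.

If $v\geq3$, then $\cos(2\pi/v)\geq-1/2$, so the interval $[u/3,u/2]$ contains no integer prime to $u$. This excludes $u=2$, odd $u$, multiples of $4$ from $8$ on, and $u\equiv2\pmod4$ from $14$ on: take $1$, $(u-1)/2$, $u/2-1$, and $u/2-2$ respectively. Thus $u\in\{4,6,10\}$, and (\ref{div}) and (\ref{re}) leave
\[(u,v)=(4,3),\quad(6,4),\quad(6,5),\quad(10,3).\]
As $\zeta^2=\zeta^{m+2}\zeta^{-m}$, the integer $n$ is $\textnormal{lcm}(u,v)$ or twice this number. The first two pairs would give $n\mid24$. For the last two, $n\in\{30,60\}$, and (\ref{div}) with $m<30$ gives $m=10$ and $m=18$ respectively. Finally $n\neq30$, because $m$ and the order of $\zeta^m$ are both even.
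\end{proof}

\begin{prop}\label{pointed}
If $k+3\nmid24$, then every connected \'etale algebra in $\cC_k$ is a sum of corners.
\end{prop}

\begin{proof}
By Corollary \ref{diagonal} it suffices to rule out the two cases of Lemma \ref{parity}. In the first, $k=2m+1$ and
\[(m,m)=J\otimes(m,1)\subset J\otimes V_{m-1}\otimes V_3.\]
Since $m\geq6$, this contradicts Lemma \ref{wall}.

In the second, $n=60$ and $m\in\{10,18\}$. We claim that $A$ has no summand $(a,b)$ with $0<a+b\leq18$. By (\ref{data}), such a weight has twist $1$ only if $|a-b|=3j$ for some $j\in\{0,\ldots,6\}$ and
\[(a+b+2)^2+3j^2\in\{244,484\}.\]
The only solutions are the dual weights $(12,0)$ and $(0,12)$. They are excluded by (E1) and Lemma \ref{wall}, since $(12,0)\subset V_7\otimes V_5$. This proves the claim. By (\ref{hom}), the modules $F(\mu)$ with $|\mu|\leq9$ are therefore simple and pairwise nonisomorphic.

Put $\lambda=(m,m)$, and let $\mu=(a,b)$ lie in the root lattice with $|\mu|\leq9$. The sum of $\lambda$ and any weight of the representation $\mu$ is dominant, and $|\lambda|+|\mu|\leq k$. So the multiplicity of $\lambda$ in $\mu\otimes\lambda$ is the dimension of the zero weight space of $\mu$, namely $\min(a,b)+1$. By (\ref{hom}), $F(\lambda)$ contains $F(\mu)$ at least this many times. Taking for $\mu$ the six weights $(3,3)$, $(4,4)$, $(5,2)$, $(2,5)$, $(6,3)$, $(3,6)$ gives
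\begin{align*}
\dim(\lambda)&\geq4\dim(3,3)+5\dim(4,4)+6\dim(5,2)+8\dim(6,3)\\
&>4\cdot61+5\cdot116+6\cdot76+8\cdot141=2408.
\end{align*}
But (\ref{data}) gives $\dim(10,10)<947$ and $\dim(18,18)<2245$.
\end{proof}

\subsection{Simplicity}

We first remove the corners in the usual way. By (\ref{data}) and (F3), $\theta_J=e^{2\pi ik/3}$ and the double braiding of $J$ with $(a,b)$ is $e^{2\pi i(b-a)/3}$. So the centralizer of the corners is spanned by the weights in the root lattice.

If $3\nmid k$, let $\cD_k$ be this centralizer and let $G$ be the identity functor of $\cC_k$. The corners span a copy of $\cC_1$ or $\cC_1^\rev$. By \cite[Theorem 4.2]{Mu}, $\cD_k$ is modular and $\cC_k$ is its Deligne product with that copy.

If $3\mid k$, the corners span $\textnormal{Rep}(\ZZ/3\ZZ)$, with regular algebra $R=\1\oplus J\oplus J^2$. Let $\cD_k=(\cC_k)_R^0$ and let $G:\cC_k\to(\cC_k)_R$ be the free module functor. By (\ref{hom}), $G(\lambda)$ depends only on the $J$-orbit of $\lambda$, and different orbits give modules with no common summand. Moreover $G(\lambda)$ is simple except at the fixed point $\nu=(k/3,k/3)$, where $G(\nu)=X_1\oplus X_2\oplus X_3$ with the $X_i$ simple and distinct. The category $\cD_k$ is the de-equivariantization of the centralizer of the corners, so $\ZZ/3\ZZ$ acts on it by tensor autoequivalences and permutes the $X_i$ transitively \cite[Section 4]{DGNO}.

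In both cases the simple objects of $\cD_k$ are the simple summands of the $G(\lambda)$ with $\lambda$ in the root lattice, such a summand has twist $\theta_\lambda$, and
\begin{equation}\label{CD}
[\cC_k]=[\cD_k][\cC_1]^{e}\quad\text{for some }e\in\{0,\pm1\}.
\end{equation}
As in Sawin's classification of the fusion subcategories of $\cC(\mathfrak{g},k)$ \cite{Sa}, and as in \cite{S16}, simplicity comes from finding the adjoint object in every nontrivial fusion subcategory.

\begin{theo}\label{simple}
For $k\neq1,3$ the category $\cD_k$ is simple and not pointed.
\end{theo}

\begin{proof}
The objects $V=G(V_1)$ and $Y=G(1,1)$ are simple, and $V^\ast\otimes V=\1\oplus Y$. By (F2), $V\otimes Y$ is not simple, so $Y$ is not invertible. Also $Y$ generates $\cD_k$: since $\1\subset V_1^{\otimes3}$, every $(a,b)$ in the root lattice satisfies
\[(a,b)\subset V_1^{\otimes a}\otimes(V_1^\ast)^{\otimes b}\subset(V_1^\ast\otimes V_1)^{\otimes\max(a,b)}.\]
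For $M,N\in\cO(\cD_k)$, adjunction gives
\begin{equation}\label{adj}
\Hom(V\otimes M,V\otimes N)\cong\Hom(M,N)\oplus\Hom(Y,N\otimes M^\ast).
\end{equation}
Suppose $\cE\subset\cD_k$ is a proper nontrivial fusion subcategory. Then $Y\notin\cE$, so by (\ref{adj}) the objects $V\otimes M$ with $M\in\cO(\cE)$ are simple and pairwise nonisomorphic. By (F2), no nontrivial $M\in\cO(\cE)$ has the form $G(\lambda)$. Hence $3\mid k$ and each such $M$ is one of the $X_i$. The three summands of $V_1\otimes\nu$ form one $J$-orbit, so $V\otimes G(\nu)$ is three copies of one simple object, and
\[V\otimes X_1\cong V\otimes X_2\cong V\otimes X_3.\]
Thus $\cO(\cE)=\{\1,X_1\}$, say. By symmetry $\1$ and $X_2$ also span a fusion subcategory. In particular $X_1$ and $X_2$ are self-dual, and $X_1\otimes X_2$ is simple because $\Hom(X_1\otimes X_1,X_2\otimes X_2)$ is one-dimensional. By (\ref{adj}) it equals $Y$. But then $\1,X_1,X_2,Y$ span a fusion subcategory containing $Y$ and not $X_3$, a contradiction.
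\end{proof}

\begin{cor}\label{blocks}
If $k+3\nmid24$, then $\cD_k$ is simple, completely anisotropic, and not pointed, and its twists generate a group of order $k+3$.
\end{cor}

\begin{proof}
Theorem \ref{simple} applies. A connected \'etale algebra in $\cD_k$ is one in $\cC_k$, by (E3) when $3\mid k$, and so is a sum of corners by Proposition \ref{pointed}. The only simple object of $\cD_k$ that is a sum of corners is the unit, so the algebra is trivial. By (\ref{data}) all twists of $\cD_k$ are powers of $\zeta$. They include $\theta_{(1,1)}=\zeta^3$, which has order $5$ when $k=2$, and for $k\geq4$ they also include $\theta_{(2,2)}=\zeta^8$.
\end{proof}

\section{Witt group relations}\label{sec:witt}

From now on write $x_k=[\cC(\mathfrak{sl}_3,k)]$ and $1=[\Vep]$.

\subsection{Conformal embeddings}\label{sec:embed}

The levels with $k+3\mid24$ are $1,3,5,9,21$. For an even lattice $L$, let $[L]\in\cW$ be the class of the pointed category of its discriminant form. This class is multiplicative in orthogonal sums and is unchanged on passing to a sublattice of finite index. If $\mathfrak{g}$ is simply laced with root lattice $L$, then $[\cC(\mathfrak{g},1)]=[L]$. Conformal embeddings preserve Witt classes, and $\mathfrak{sl}_3$ at levels $3,5,9,21$ embeds conformally in $D_4,A_5,E_6,E_7$ respectively at level $1$ \cite[Section 6.2 and Appendix]{DMNO}. Hence
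\[x_1=[A_2],\qquad x_3=[D_4],\qquad x_5=[A_5],\qquad x_9=[E_6],\qquad x_{21}=[E_7].\]
Since $[E_8]=1$, the standard root subsystems of maximal rank in $E_8$, $D_4$, and $E_7$ give
\begin{gather*}
[A_2]^4=[A_2][E_6]=[A_1]^8=[A_1][E_7]=1,\\
[A_1]^4=[D_4],\qquad[A_2][A_5]=[E_7].
\end{gather*}

\subsection{The classification}

\begin{theo}\label{relations}
The following relations hold in $\cW$, and they generate all relations among the classes $x_k$, $k\geq1$:
\begin{align*}
\textnormal{(a)}\quad&x_1^4=1,\\
\textnormal{(b)}\quad&x_3=x_{21}^4,\\
\textnormal{(c)}\quad&x_1x_5=x_{21},\\
\textnormal{(d)}\quad&x_9=x_1^3,\\
\textnormal{(e)}\quad&x_{21}^8=1.
\end{align*}
Thus these classes generate the direct sum of $\ZZ/4\ZZ$, $\ZZ/8\ZZ$, and the free abelian group on the $x_k$ with $k+3\nmid24$.
\end{theo}

\begin{proof}
Relations (a)--(e) follow from Section \ref{sec:embed}. They reduce any word in $x_1,x_3,x_5,x_9,x_{21}$ to $x_1^ax_{21}^b$ with $0\leq a<4$ and $0\leq b<8$. The classes $x_1$ and $x_{21}$ come from metric groups of orders $3$ and $2$, and their central charges have orders $4$ and $8$. By (W2) and (W3), $x_1^ax_{21}^b=1$ only if $a=b=0$. It remains to show that no relation involves another level.

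Suppose $\prod_kx_k^{e_k}=1$, with $e_k\neq0$ for some $k$ such that $k+3\nmid24$. Raising to the eighth power and using (\ref{CD}) gives
\[\prod_{k+3\,\nmid\,24}[\cD_k]^{8e_k}=1.\]
So a nonempty product $\cB_1\boxtimes\cdots\boxtimes\cB_r$ is Witt trivial, where each factor is some $\cD_k$ or $\cD_k^\rev$ with $k+3\nmid24$, and factors of the same level are equal. By (W1) this product is not completely anisotropic. Corollary \ref{blocks} and Lemma \ref{product} give $i\neq j$ and a bijection $\cO(\cB_i)\to\cO(\cB_j)$ which preserves dimensions and inverts twists.

The twists of $\cB_i$ and $\cB_j$ then generate the same group. By Corollary \ref{blocks} the two factors have the same level $k$, so $\cB_i=\cB_j$. The bijection now shows that $\xi(\cB_i)$ is its own complex conjugate, so $\xi(\cD_k)=\pm1$. By (\ref{CD}) and (a),
\[\zeta^{-12}=\xi(\cC_k)^4=\xi(\cD_k)^4=1.\]
Hence $k+3\mid12$, a contradiction.
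\end{proof}

\begin{note}
The list in \cite[Theorem 2]{S16} consists of (a), (d), (e), $x_3^2=1$, and $x_5^2=1$. The relation $x_3^2=1$ follows from (b) and (e). The relation $x_5^2=1$ cannot hold, since $\xi(\cC_5)=e^{5\pi i/4}$ has order $8$. It arises in \cite[Section 4.1]{S16} from reading $A_5$ as $\mathfrak{sl}_5$ instead of $\mathfrak{sl}_6$. Relations (b) and (c) are absent from that list.
\end{note}

\section{Future directions}\label{sec:future}

For $\mathfrak{sl}_N$ it is still true that only multiples of the highest root can split the free modules on symmetric powers. For $N\geq4$, however, products of two symmetric powers or their duals no longer contain every weight. Is there a small family of weights, described independently of the level, which meets every exceptional \'etale algebra in $\cC(\mathfrak{sl}_N,k)$?

The two solutions of the parity rule at $k=57$ correspond to the exponents $m+1=11,19$ of $E_8$, which do give an algebra in $\cC(\mathfrak{sl}_2,28)$. Can they be excluded for $\mathfrak{sl}_3$ without a numerical inequality?

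\end{document}
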